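\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Unimodular cycles and the D(2) problem for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated abelian group has the D(2) property, and we classify the finite 2--complexes with abelian fundamental group up to homotopy. The D(2) property is also proved for the product of a virtually polycyclic group with any finitely generated abelian group which needs sufficiently many generators.
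\end{abstract}

\maketitle

\section{Introduction}

The cellular chains on the universal cover of a finite connected 2--complex with fundamental group $\Gamma$ form an exact sequence of $\Z[\Gamma]$--modules
$$F_2\longrightarrow F_1\longrightarrow F_0\longrightarrow \Z\longrightarrow 0$$
with each $F_i$ finitely generated and free. Any sequence of this shape is called an \emph{algebraic 2--complex}. The group $\Gamma$ has the \emph{realisation property} if every algebraic 2--complex over it comes from a finite presentation, up to chain homotopy equivalence.

A \emph{D(2) complex} is a finite connected CW complex $Y$ of dimension at most three such that $H_3(\widetilde Y;\Z)=0$ and $H^3(Y;-)$ vanishes on all coefficient modules. Equivalently, the boundary map $\partial_3$ of $\widetilde Y$ is split injective. Wall \cite{Wall} asked whether such a complex must have the homotopy type of a finite 2--complex, and $\Gamma$ has the \emph{D(2) property} if this is so whenever $\pi_1(Y)\cong\Gamma$. The two properties are linked as follows.

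\begin{thm}[Johnson \cite{Johnson}, Mannan \cite{Mannan}]
For a finitely presented group, the D(2) property and the realisation property are equivalent.
\end{thm}

Counterexamples to Wall's question have recently been announced \cite{OpenAI,BBMN,Ivanov}, some with virtually free fundamental group. It remains to decide which groups have the property. Edwards \cite{Edwards} established it for $C_n\times C_\infty$. We prove:

\begin{thmA}
Every finitely generated abelian group has the D(2) property.
\end{thmA}

The proof lists all the homotopy types. Write $\Gamma$ as a product of cyclic groups with generators $x_1,\dots,x_d$ of orders $n_1\mid n_2\mid\dots\mid n_d$, where no $n_j$ is $1$ and order $0$ means infinite order. Let $r$ be the number of infinite factors. Put $m=n_1$ if $d\ge2$, and $m=0$ otherwise. For a positive integer $u$ coprime to $m$, let $X_u$ be the complex of the presentation with generators $x_1,\dots,x_d$ and relators
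$$x_j^{n_j}\quad(n_j\ne0),\qquad [x_1^u,x_2],\qquad [x_j,x_k]\quad (j<k,\ (j,k)\ne(1,2)).$$
Commutators are omitted if $d\le1$, and $u=1$ if $m=0$. The Euler characteristic of $X_u$ is $\chi_0=1-r+\binom d2$.

\begin{thmB}
Let $Y$ be a D(2) complex whose fundamental group is the abelian group $\Gamma$. Then $\chi(Y)\ge\chi_0$, and the following hold.
\begin{itemize}
\item[(i)] If $\chi(Y)=\chi_0+k$ with $k>0$, then $Y\simeq X_1\vee kS^2$.
\item[(ii)] If $\chi(Y)=\chi_0$, then $Y\simeq X_u$ for some $u$. Moreover $X_u\simeq X_{u'}$ if and only if $u'\equiv\pm w^{d-1}u\pmod m$ for some $w$ coprime to $m$.
\item[(iii)] These equivalences can be chosen simple, unless $\chi(Y)=1$ and $\Gamma\cong C_n\times C_\infty$ with $1<n<\infty$.
\end{itemize}
\end{thmB}

For example, the group $C_5\times C_\infty^2$ has exactly two minimal homotopy types. The exception in (iii) is needed, even for 2--complexes, as we show in the appendix for $n=23$.

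Similar methods apply outside the abelian case. Write $d(B)$ for the least number of generators of a group $B$.

\begin{thmC}
For each virtually polycyclic group $H$ there is an integer $r_0$ with the following property. If $B$ is a finitely generated abelian group with $d(B)\ge r_0$, then every D(2) complex with fundamental group $H\times B$ is simple homotopy equivalent to a finite 2--complex.
\end{thmC}

In particular, every finite group is a direct factor of a finite group with the D(2) property. We do not decide whether $H$ itself has the property.

For finite $\Gamma$, Theorems A and B are known. The twisted presentations and the bias invariant which separates them are due to Metzler \cite{Metzler76} and Sieradski \cite{Sieradski}, and the classification to Browning \cite{Browning} and Latiolais \cite{Latiolais}. For infinite $\Gamma$ the closest work is that of Edwards, who treats $C_n\times C_\infty$ and $C_\infty\times C_\infty$ in \cite{Edwards} and continues the study in \cite{EdwardsThesis}. Among non-abelian groups, the property is known for free groups \cite{Johnson}, for finite subgroups of $SO(3)$ \cite{Hambleton} and for various groups with periodic cohomology \cite{Nicholson}. For virtually polycyclic groups, Hambleton \cite{Hambleton} gives a stable result in which a bounded number of 2--spheres is added to $Y$.

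Edwards classifies the possible second homotopy modules with the help of the Bass--Murthy theorem. We instead cancel 3--cells one at a time, realising automorphisms by self-equivalences as Hambleton and Kreck do \cite{HK}. The main point is that, for each generator $x_j$, multiplication by $x_j-1$ on a free module of rank $\chi(X)$ factors through $\pi_2(X)$. This lets us apply Suslin's theorem on unimodular rows one generator at a time, although $\pi_2(X)$ is usually not projective. Comparable factorisations occur in Lindel's work on projective modules \cite{Lindel}. The presentations used for Theorem C follow an idea of Harlander \cite{Harlander}, who closed relation gaps by taking products with cyclic groups.

\section{Preliminaries}

Complexes are finite and connected, and their fundamental groups are identified with $\Gamma$. Equivalences respect this identification unless we say otherwise. We put $\La=\Z[\Gamma]$, use left modules, and write $\eps\colon\La\to\Z$ for the augmentation.

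For a 2--complex $K$ we identify $\pi_2(K)$ with the module of cycles in $C_2(\widetilde K)$. The image of a chain $c$ in the free abelian group $C_2(K)$ is written $\bar c$. We call $c$ \emph{unimodular} if $f(c)=1$ for some homomorphism $f\colon C_2(\widetilde K)\to\La$. In that case $\bar c$ is a primitive vector. Every 3--cell of a D(2) complex is attached along a unimodular cycle.

We often use the following standard fact \cite{Cohen}. Suppose that $L$ is obtained from $K$ by attaching 3--cells. A cellular homotopy equivalence $K\to K'$ extends to an equivalence, with the same Whitehead torsion, from $L$ to the complex obtained by attaching these cells to $K'$. If $L$ is a D(2) complex then so is the new one, since the homological conditions are homotopy invariant. We call this \emph{transporting} the 3--cells.

\begin{prop}\label{stable}
Let $Y$ be a D(2) complex and $X$ a 2--complex, both with fundamental group $\Gamma$. Then $Y$ is simple homotopy equivalent to a D(2) complex with 2--skeleton $X\vee kS^2$, for some $k$.
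\end{prop}

\begin{proof}
By Whitehead's version of Tietze's theorem \cite{Whitehead}, there is a simple equivalence $Y^{(2)}\vee lS^2\to X\vee kS^2$ for some $k$ and $l$. Expand $Y$ by adding $l$ spheres and $l$ 3--cells which fill them. Then transport all the 3--cells.
\end{proof}

Now fix a 2--complex $X$, and put $C=C_2(\widetilde X)$ and $M=\pi_2(X)$. A cycle of $X\vee S^2$ is a pair $(v,a)\in M\oplus\La$. An automorphism $\alpha$ of $C\oplus\La$ is \emph{admissible} if the image of $\alpha-1$ lies in $M\oplus\La$. Its \emph{torsion} is its class in $\Wh(\Gamma)$. The following moves are admissible and have zero torsion:
\begin{itemize}
\item[(I)] $(v,a)\mapsto(v+az,a)$, where $z\in M$;
\item[(II)] $(v,a)\mapsto(v,a+f(v))$, where $f\in\Hom_\La(C,\La)$.
\end{itemize}

\begin{lem}\label{realise}
Suppose that an admissible automorphism $\alpha$ takes the cycle $c$ to a pair $(v,1)$. Then $(X\vee S^2)\cup_c e^3\simeq X$. The equivalence can be chosen simple if $\alpha$ has zero torsion.
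\end{lem}

\begin{proof}
After a further move (I) we may assume that $\alpha(c)=(0,1)$. Alter the identity map of $X\vee S^2$ on each 2--cell $e$ by the element $\alpha(e)-e$ of $\pi_2(X\vee S^2)$. The resulting map fixes the 1--skeleton and induces $\alpha$ on 2--chains. It is therefore a homotopy equivalence whose torsion is that of $\alpha$, up to sign. Transporting the 3--cell gives $X\vee D^3$, which collapses to $X$.
\end{proof}

Our main algebraic tool is the following; see also \cite[Theorem 2.2]{Gubeladze}.

\begin{thm}[Suslin \cite{Suslin}]\label{suslin}
Let $A$ be a commutative noetherian ring of finite Krull dimension, and let $n\ge\max(3,\dim A+2)$. Then the elementary group $E_n$ of a Laurent polynomial ring over $A$, in finitely many variables, acts transitively on unimodular vectors of length $n$.
\end{thm}

The integral group ring of a finite abelian group has dimension one. So the theorem applies, for all $n\ge3$, to the group ring of any finitely generated abelian group. We also use that $\Wh(\Gamma)=0$ for $\Gamma$ free abelian \cite{BHS}, and that $SK_1(\Z[C_n])=0$ \cite{Oliver}.

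\section{Unimodular cycles over abelian groups}

In this section and the next, $\Gamma$ is abelian and the notation is that of Theorem B. Put $s_j=x_j-1$, and put $N_j=1+x_j+\dots+x_j^{n_j-1}$ when $n_j\ne0$. In $X_1$, let $\sigma_j$ be the 1--cell of $x_j$, let $e_j$ be the 2--cell of $x_j^{n_j}$, and let $e_{jk}$ be the 2--cell of $[x_j,x_k]$. We set $e_{kj}=-e_{jk}$ and $e_{jj}=0$. The Fox calculus gives
$$\partial e_j=N_j\sigma_j,\qquad \partial e_{jk}=s_j\sigma_k-s_k\sigma_j .$$
In $X_u$ the cell $e_{12}$ is replaced by a cell $e'$ with $\partial e'=\nu\,\partial e_{12}$, where $\nu=1+x_1+\dots+x_1^{u-1}$. If $m>0$, then
\begin{equation}\label{z}
z=\nu s_2e_1+N_1e'
\end{equation}
is a cycle, because $N_1s_1=0$.

The group $H_2(X_u)$ is free on the commutator cells. Its map to $H_2(\Gamma)=\bigwedge^2\Gamma$ sends $e_{jk}$ to $x_j\wedge x_k$ and $e'$ to $u\,x_1\wedge x_2$. The elements $x_j\wedge x_k$ with $j<k$ form a basis of $H_2(\Gamma)\otimes\Z/m$ over $\Z/m$, so this map is an isomorphism modulo $m$. Spherical classes vanish in $H_2(\Gamma)$, and therefore
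\begin{equation}\label{modm}
\bar v\in mH_2(X_u)\qquad\text{for all }v\in\pi_2(X_u).
\end{equation}

For $s\in\La$, an \emph{$s$--frame of rank $q$} on $X$ is a pair of homomorphisms
$$\phi\colon\La^q\to M,\qquad \psi\colon C\to\La^q$$
such that $\psi\phi$ is multiplication by $s$. Frames convert matrices into admissible automorphisms.

\begin{lem}\label{lift}
Let $(\phi,\psi)$ be an $s$--frame of rank $q$, and put $\Phi=\phi\oplus1$ and $\Psi=\psi\oplus1$. Suppose that an automorphism $g$ of $\La^q\oplus\La$ has the form $g=1+\theta\circ(s\oplus1)$ for some endomorphism $\theta$. Then
$$\hat g=1+\Phi\theta\Psi$$
is an admissible automorphism, $\hat g\Phi=\Phi g$, and $[\hat g]=[g]$ in $K_1(\La)$. The hypothesis holds whenever $g\equiv1\pmod s$.
\end{lem}

\begin{proof}
We have $g=1+\theta\Psi\Phi$, which gives $\hat g\Phi=\Phi g$. Block row and column operations reduce
$$\begin{pmatrix}1&-\theta\Psi\\ \Phi&1\end{pmatrix}$$
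both to $g\oplus1$ and to $1\oplus\hat g$. Hence $\hat g$ is invertible and has the same class as $g$. The image of $\hat g-1$ lies in that of $\Phi$, so $\hat g$ is admissible. Finally, if $g=1+s\theta_0$, take $\theta=\theta_0\circ(1\oplus s)$.
\end{proof}

\begin{prop}\label{frames}
Let $X=X_u\vee kS^2$ and $1\le j\le d$. Then $X$ has an $s_j$--frame $(\phi,\psi)$ of rank $\chi(X)$. For some $h\ge0$, the image of $\phi$ contains $s_j^hM$.
\end{prop}

\begin{proof}
Each wedge summand $S^2$ adds one to the rank of a frame: take $\phi=s_j$ and $\psi=1$ on it. So in constructing the frame we may assume $k=0$.

First let $u=1$. Let $F$ be the free module on all the cells $e_i$ and on those $e_{il}$ with $i<l$ and $i,l\ne j$. Its rank is $d-r+\binom{d-1}2=\chi_0$. Let $\psi\colon C\to F$ be the coordinate projection, and define
$$\phi(e_i)=s_je_i+N_ie_{ij},\qquad \phi(e_{il})=s_je_{il}+s_ie_{lj}+s_le_{ji}.$$
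These are cycles by the formulae for $\partial$, and $\psi\phi=s_j$.

Now let $u>1$, so that $m>0$. As $u$ is coprime to $n_1$, there are $\nu',\gamma\in\Z[\langle x_1\rangle]$ with
$$\nu\nu'+\gamma N_1=1.$$
We modify $(\phi,\psi)$ to a frame $(\phi',\psi')$ on $X_u$ with the same module $F$. On basis elements not mentioned below, $\phi'$ and $\psi'$ are given by the same formulae as $\phi$ and $\psi$.

If $j\ge3$, the cell $e_{12}$ occurs only in $\phi(e_{12})$. Put
$$\phi'(e_{12})=s_je'+\nu(s_1e_{2j}+s_2e_{j1}),\qquad\psi'(e')=e_{12}.$$

If $j=1$, define $D\colon C_2(\widetilde X_1)\to C_2(\widetilde X_u)$ by $D(e_{12})=\nu'e'$ and $D(e)=\nu\nu'e$ for all other cells. Then $\partial D=\nu\nu'\partial$, so $\phi'=D\phi$ takes values in cycles. With $\psi'(e')=0$ we get $\psi'\phi'=\nu\nu's_1=s_1$.

If $j=2$, define $E\colon C_2(\widetilde X_1)\to C_2(\widetilde X_u)$ by $E(e_{12})=\nu'e'-\gamma s_2e_1$ and $E(e)=e$ for all other cells. Since $N_1\partial e_{12}=-s_2\partial e_1$, we have $\partial E=\partial$. Put
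$$\psi'(e_1)=\nu'e_1,\qquad\psi'(e')=\gamma s_2e_1,\qquad\phi'(e_1)=z,$$
with $z$ as in \eqref{z}, and put $\phi'(e)=E\phi(e)$ for the other basis elements $e$ of $F$. Then
$$\psi'(z)=(\nu\nu'+\gamma N_1)s_2e_1=s_2e_1.$$
Also $\psi'E(e_{12})=0$, so $\psi'E$ agrees with $\psi$ on every cell except $e_1$. The cell $e_1$ does not occur in $\phi(e)$ for $e\ne e_1$, and so $\psi'\phi'(e)=s_2e$. This completes the construction.

For the last assertion, invert $s_j$. The trivial module $\Z$ becomes zero, so the localised sequence
$$0\to M\to C_2\to C_1\to C_0\to0$$
is exact. Hence $M[s_j^{-1}]$ is projective of constant rank $\chi(X)$. The localisation of $\phi$ is a split injection from a free module of the same rank, and is therefore onto. Since $\La$ is noetherian, $M$ is finitely generated, and the assertion follows.
\end{proof}

For the rest of the section let $X=X_u\vee kS^2$. Put $\mu=m$ if $k=0$, and $\mu=1$ if $k>0$.

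\begin{lem}\label{augment}
Let $(v,a)$ be a unimodular cycle of $X\vee S^2$ with $\eps(a)\equiv1\pmod\mu$. Then an admissible automorphism of zero torsion takes it to a pair with $\eps(a)=1$.
\end{lem}

\begin{proof}
We may assume $\mu>0$. We may also assume $\eps(a)\ne0$, since otherwise $\bar v$ is primitive and one move (II) suffices. If $k=0$, let $z$ be the cycle \eqref{z}, let $e=e'$, and put $\omega=N_1$. If $k>0$, let $z=e$ be one of the spheres of $X$ and put $\omega=1$. In both cases $\omega$ is the $e$--coordinate of $z$, and $\eps(\omega)=\mu$ and $\omega^2=\mu\omega$.

The class $\bar v\in H_2(X)$ involves only commutator cells and spheres, and its coordinates generate the unit ideal of the finite ring $\Z/\eps(a)$. Add to the $e$--coordinate function a suitable integer combination of the coordinate functions of the other commutator cells and spheres. By the Chinese remainder theorem we obtain in this way $f\colon C\to\La$ such that $\eps f(v)$ is coprime to $\eps(a)$. Also $f(z)=\omega$. Thus $1\mapsto z$ and $f$ form an $\omega$--frame of rank one.

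Choose integers $y,\delta$ with $y\,\eps f(v)+\delta\,\eps(a)=1$. By \eqref{modm}, $\mu$ divides $\eps f(v)$. Hence $\delta=1+\mu\kappa$ for an integer $\kappa$, and $\delta$ is coprime to $\mu y$. So there are integers $\lambda,\beta$ with $(1+\mu\lambda)\delta-\beta\mu y=1$. This says that $\lambda+\kappa+\lambda\kappa\mu-\beta y=0$. Put
$$g=\begin{pmatrix}1+\lambda\omega&\beta\\ y\omega&1+\kappa\omega\end{pmatrix}
=1+\begin{pmatrix}\lambda&\beta\\ y&\kappa\omega\end{pmatrix}\begin{pmatrix}\omega&0\\0&1\end{pmatrix}.$$
Then $\det g=1+\omega(\lambda+\kappa+\lambda\kappa\mu-\beta y)=1$. The entries of $g$ lie in the group ring of a finite cyclic group, so $[g]=0$. The automorphism $\hat g$ of Lemma \ref{lift} changes $a$ to $yf(v)+(1+\kappa\omega)a$, which has augmentation $1$.
\end{proof}

\begin{thm}\label{cancel}
Let $c=(v,a)$ be a unimodular cycle of $X\vee S^2$ with $\eps(a)\equiv\pm1\pmod\mu$. Then $(X\vee S^2)\cup_ce^3\simeq X$. The equivalence can be chosen simple, unless $k=0$ and $\Gamma\cong C_n\times C_\infty$ with $1<n<\infty$.
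\end{thm}

\begin{proof}
Reorienting the 3--cell if necessary and applying Lemma \ref{augment}, we may assume $\eps(a)=1$. Put
$$J_j=(s_{j+1},\dots,s_d),\qquad \La_j=\Z[\langle x_1,\dots,x_j\rangle].$$
Then $J_0=\ker\eps$ and $J_d=0$. The subring $\La_j$ maps isomorphically onto $\La/J_j$, and $\La_j/(s_j)\cong\La_{j-1}$. We show that if $a\equiv1\pmod{J_{j-1}}$, then admissible automorphisms can be applied to give $a\equiv1\pmod{J_j}$. After $d$ such steps we have $a=1$, and Lemma \ref{realise} applies.

Take $(\phi,\psi)$ and $h$ from Proposition \ref{frames}, and put $q=\chi(X)$. A move (I) replaces $v$ by $(1-a)v$. Do this $h+1$ times. Since $1-a\in(s_j)+J_j$, the new $v$ is congruent modulo $J_jM$ to an element of $\phi(s_j\La^q)$. Hence
$$c\equiv\Phi(b)\pmod{J_j(C\oplus\La)}$$
for a vector $b\in\La_j^{q+1}$ with $b\equiv(0,1)\pmod{s_j}$. As $c$ is unimodular, $b$ is unimodular over $\La/J_j\cong\La_j$.

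There is $g_0\in GL_{q+1}(\La_j)$ with $g_0b=(0,1)$. If $q\ge2$ we may take $g_0\in E_{q+1}(\La_j)$ by Theorem \ref{suslin}. If $q=1$ we may take $g_0\in SL_2(\La_j)$, as for any commutative ring. If $q=0$ then $b$ is a unit and we take its inverse. Let $g_1$ be obtained from $g_0$ by setting $x_j=1$. Then $g_1$ fixes $(0,1)$, so $g=g_1^{-1}g_0$ satisfies
$$gb=(0,1),\qquad g\equiv1\pmod{s_j}.$$
By Lemma \ref{lift},
$$\hat g(c)\equiv\hat g\Phi(b)=\Phi(gb)=(0,1)\pmod{J_j(C\oplus\La)}.$$
This completes the step.

It remains to consider the torsion. If $q\ge2$, every $g$ is elementary and there is none. If $q\le1$, the formula $q=k+d-r+\binom{d-1}2$ shows that either $\Gamma$ is free abelian, or else $q=1$, $k=0$ and $\Gamma$ is $C_n$ or $C_n\times C_\infty$. For free abelian groups $\Wh(\Gamma)=0$. For $C_n$ we have $[g]\in SK_1(\Z[C_n])=0$.
\end{proof}

\section{The D(2) problem for abelian groups}

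Let $Y$ be a D(2) complex with fundamental group $\Gamma$. Since $\partial_3$ is split injective, $H_3(Y)=0$ and $H_2(Y)$ is free abelian of rank $\chi(Y)-1+r$. This group maps onto $H_2(\Gamma)$, which needs $\binom d2$ generators. Hence $\chi(Y)\ge\chi_0$.

If $\chi(Y)=\chi_0$, then $H_2(Y)\otimes\Z/m\to H_2(\Gamma)\otimes\Z/m$ is an isomorphism. Take its determinant with respect to an integral basis of $H_2(Y)$ and the basis $x_j\wedge x_k$. This gives the \emph{bias}
$$\beta(Y)\in(\Z/m)^\times/\{\pm1\}.$$
It is invariant under homotopy equivalences which induce the identity on $\Gamma$. We have $\beta(X_u)=u$.

\begin{lem}\label{bias}
If $Y=(X_u\vee S^2)\cup_ce^3$ with $c=(v,a)$ unimodular, then $\beta(Y)\,\eps(a)\equiv\pm u\pmod m$.
\end{lem}

\begin{proof}
We have $H_2(Y)=(H_2(X_u)\oplus\Z)/\langle\bar c\rangle$. Lifts of a basis of $H_2(Y)$, together with $\bar c$, form a basis of $H_2(X_u)\oplus\Z$. Let $\Delta$ be the determinant of the $H_2(X_u)$--components of these lifts. By \eqref{modm}, $\bar c\equiv(0,\eps(a))\pmod m$, and so $\Delta\,\eps(a)\equiv\pm1$. The sphere maps to zero in $H_2(\Gamma)$, so $\beta(Y)=u\Delta$.
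\end{proof}

\begin{proof}[Proof of Theorems A and B]
If $\chi(Y)=\chi_0$, choose $u$ to represent $\beta(Y)$. Otherwise take $u=1$. By Proposition \ref{stable}, we may assume that $Y$ has 2--skeleton $X_u\vee kS^2$ and has $l$ cells of dimension three. Then $k-l=\chi(Y)-\chi_0\ge0$.

Suppose $l>0$. Put $X=X_u\vee(k-1)S^2$, and let $(v,a)$ be the attaching cycle of one 3--cell. If $k\ge2$, the congruence required in Theorem \ref{cancel} is vacuous. If $k=1$, then $l=1$ and $\chi(Y)=\chi_0$, and the congruence follows from Lemma \ref{bias}. In either case the union of the 2--skeleton with this 3--cell is equivalent to $X$. Transporting the other 3--cells lowers both $k$ and $l$ by one. By induction,
$$Y\simeq X_u\vee(\chi(Y)-\chi_0)S^2.$$
The exception in Theorem \ref{cancel} can arise only when $\Gamma\cong C_n\times C_\infty$ and $\chi(Y)=\chi_0=1$. Otherwise every step is simple.

Finally, change the identification of $\pi_1(Y)$ with $\Gamma$ by an automorphism, and let $w$ be the determinant of this automorphism on $\Gamma\otimes\Z/m$. The bias is multiplied by the determinant on the exterior square, which is $w^{d-1}$. When $m>0$ every unit $w$ occurs, through $x_1\mapsto x_1^w$. We have just shown that, for a fixed identification, the bias determines a complex of Euler characteristic $\chi_0$. This gives the second assertion of (ii), together with its simple version in (iii).
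\end{proof}

\section{Products with virtually polycyclic groups}

We now prove Theorem C. Suslin's theorem is replaced by a stable range argument, and the complexes $X_u$ by a more flexible family.

A ring $A$ has \emph{stable rank at most $n$} if, whenever $a_1,\dots,a_n,b$ generate $A$ as a right ideal, so do $a_1+b\lambda_1,\dots,a_n+b\lambda_n$ for some $\lambda_i\in A$. Let $\Gamma$ be virtually polycyclic of Hirsch length $h(\Gamma)$. Then $\Z[\Gamma]$ is noetherian of Krull dimension $h(\Gamma)+1$, and all its quotient rings have stable rank at most $h(\Gamma)+2$; see \cite{Stafford} and \cite[Sections 6.6 and 6.7]{MR}. Moves (I) and (II) make sense for any pair of modules $M\subseteq C$ over any ring.

\begin{lem}\label{range}
Let $A$ have stable rank at most $n$, and let $M\subseteq C$ be $A$--modules. Let $s\in A$ be central, and let $\phi\colon A^n\to C$ and $\psi\colon C\to A^n$ satisfy $\psi\phi=s$. Suppose that $(v,a)\in M\oplus A$ is unimodular in $C\oplus A$, that $1-a=s\eta$, and that $\phi(\eta\lambda)\in M$ for all $\lambda\in A^n$. Then moves (I) and (II) change $a$ to $1$.
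\end{lem}

\begin{proof}
Write $f(v)+ab=1$, and put $f'=sf-f\phi\psi$. Then $f'\phi=0$. The right ideal generated by $a$, $f'(v)$ and the coordinates $\psi_i(v)$ contains $sf(v)$. So it contains $s$, hence $1-a$, and hence $1$. Write
$$1=\sum_i\psi_i(v)b_i+f'(v)b'+ab''.$$
Apply the stable rank condition to the elements $\psi_i(v)$ and $f'(v)b'+ab''$. It yields $\lambda\in A^n$ such that $f'(v)$ and the elements $\psi_i(v)+a\lambda_i$ generate $A$ as a right ideal.

A move (I) replaces $v$ by $v'=(1-a)v+a\,\phi(\eta\lambda)$. We have
$$\psi(v')=(1-a)(\psi(v)+a\lambda),\qquad f'(v')=(1-a)f'(v).$$
Hence some homomorphism $C\to A$ sends $v'$ to $1-a$, and a move (II) finishes the proof.
\end{proof}

Let $\Gamma=H\times B$. Decompose $B$ into non-trivial cyclic factors, the order of each dividing that of the next. Let $B_1$ be the product of the first $\kappa$ factors, and let $t_1,\dots,t_r$ generate the remaining ones. Put $G=H\times B_1$. For a prime $p$ and a group $L$, write $d_p(L)=\dim(L_\ab\otimes\mathbb F_p)$.

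\begin{lem}\label{absorb}
There are integers $\kappa\ge2$ and $q$, depending only on $H$, such that the following hold whenever $d(B)\ge\kappa$.
\begin{itemize}
\item[(a)] For some prime $p$ we have $d(H_2(G))=d_p(H_2(G))$ and $d(G)=d_p(G)$, and $p$ divides the order of every $t_j$ of finite order.
\item[(b)] $G$ has a presentation $\langle y_1,\dots,y_g\mid\rho_1,\dots,\rho_q\rangle$ with $g=d(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $p$ with $d(H_2(G))=d_p(H_2(G))$. The K\"unneth formula gives
$$H_2(G)=H_2(H)\oplus(H_\ab\otimes B_1)\oplus\textstyle\bigwedge^2B_1.$$
So, for every prime $\ell$,
$$d_\ell(H_2(G))=\binom{d_\ell(G)}2+d_\ell(H_2(H))-\binom{d_\ell(H)}2 .$$
The last two terms are bounded in terms of $H$, while $g:=d(G_\ab)=\max_\ell d_\ell(G)$ is at least $\kappa$. For large $\kappa$ this forces $d_p(G)=g$. Take also $\kappa>2d(H)$. Then $d_p(B_1)>0$, so $p$ divides the orders of all later factors of $B$.

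By the Smith normal form, $G_\ab$ has $g$ generators of which all but the first $d(H)$ have trivial component in $H_\ab$. Lift the first $d(H)$ to $G$. Their $H$--components generate $H$ together with at most $d(H)$ elements of $[H,H]$. Lift the remaining generators so that these elements occur among their $H$--components. The $g$ lifts generate a subgroup $L$ with $LB_1=G$. As $B_1$ is central, $L$ contains $[G,G]$. Since $L$ maps onto $G_\ab$, we get $L=G$. This proves (a).

The product presentation of $G$ has a number of relators bounded in terms of $H$ and $\kappa$. Passing to the new generators by Tietze transformations adds at most $g\le d(H)+\kappa$ relators. Padding with trivial relators gives (b).
\end{proof}

We choose $r_0$ so that $d(B)\ge r_0$ implies $r\ge q+4$ and
\begin{equation}\label{large}
n:=\binom{r-q-2}2\ \ge\ h(H)+\kappa+r+2\ \ge\ h(\Gamma)+2 .
\end{equation}
Write $G=F_0/R_0$ and $\Gamma=F/R$, where $F_0$ is free on the $y_i$, and $F$ is free on the $y_i$ and $t_j$. Let $\cS$ consist of the following relators:
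\begin{itemize}
\item all the commutators $[y_i,t_j]$;
\item the power relator of each $t_j$ of finite order;
\item the commutators $[t_j,t_k]$ with $j<k$, except that $[t_1,t_{i+1}]$ is replaced by $[t_1,t_{i+1}]\rho_i^{-1}$ for $1\le i\le q$.
\end{itemize}
In $F/\ncl\cS$, each $\rho_i$ is both a word in the $y$'s and a word in the $t$'s, so it is central. Hence $Z=R/\ncl\cS$ is central, and is a quotient of $Z_0=R_0/[F_0,R_0]$. Any tuple $w=(w_1,\dots,w_l)$ in $R$ which generates $Z$ completes $\cS$ to a presentation of $\Gamma$. Call its complex $X(w)$.

By Hopf's formula, $Z_0$ is the sum of $H_2(G)$ and a free abelian group of rank $g-b_1(G)$. Likewise, $R/[F,R]$ is the sum of $H_2(\Gamma)$ and a free abelian group of rank $g+r-b_1(\Gamma)$. Lemma \ref{absorb} and the K\"unneth formula now give
\begin{equation}\label{count}
d_p(R/[F,R])=|\cS|+d(Z_0).
\end{equation}

The classes $\bar c$ of the cycles of $X(w)$ form the kernel of the surjection
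$$C_2(X(w))=\Z^\cS\oplus\Z^l\longrightarrow R/[F,R].$$
Their components in $\Z^l$ therefore form the kernel of $\Z^l\to Z$.

\begin{lem}\label{nielsen}
Let $b$ be a primitive vector in the kernel of $\Z^l\to Z$. Then there is a simple equivalence $X(w)\to X(w')\vee S^2$, for some tuple $w'$ of length $l-1$, which preserves $\Z^\cS$ and, on the quotient $\Z^l$, carries $b$ to the class of the sphere.
\end{lem}

\begin{proof}
Nielsen moves on $w$ give simple equivalences and realise every change of basis of $\Z^l$. So we may assume that $b$ is the last basis vector. Then $w_l\in\ncl\cS$, and the attaching map of the last 2--cell is null-homotopic in the subcomplex defined by $\cS$.
\end{proof}

\begin{prop}\label{flex}
If $c$ is a unimodular cycle of $X(w)$, then $X(w)\cup_ce^3$ is simple homotopy equivalent to $X(w')$ for some $w'$.
\end{prop}

\begin{proof}
The primitive vector $\bar c$ maps to zero in $R/[F,R]$. So \eqref{count} gives $l>d(Z_0)\ge d(Z)$, and the kernel of $\Z^l\to Z$ contains a primitive vector. By Lemma \ref{nielsen} we may replace $X(w)$ by $X(w')\vee S^2$, and write $c=(v,a)$.

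We first arrange that $\eps(a)=1$. Let $L$ be the kernel of $\Z^{l-1}\to Z$, and let $b\in L$ be the component of $\bar v$ in $\Z^{l-1}$.

Suppose $L\ne0$. A move (II) ensures that $\eps(a)\ne0$, and then a move (I) ensures that $b\ne0$. The integer $\eps(a)$ is coprime to the greatest common divisor of the entries of $\bar v$. So a further move (II) makes $\eps(a)$ coprime to the greatest common divisor of the entries of $b$. Now $(b,\eps(a))$ is primitive. Applying Lemma \ref{nielsen} to this vector changes $w'$ and gives $\eps(a)=1$.

Suppose $L=0$. Then $Z$ is free abelian of rank $l-1\ge d(Z_0)$. It follows that $Z_0\cong Z$ and $l-1=d(Z_0)$, and that $H_2(G)$ is torsion-free. Since $\kappa\ge2$, the K\"unneth formula shows that $B_1$ and $H_\ab$ are torsion-free. Hence so are $B$, $H_2(\Gamma)$ and $R/[F,R]$. By \eqref{count}, the surjection $C_2(X(w'))\to R/[F,R]$ is an isomorphism. So $\bar v=0$ and $\eps(a)=\pm1$, and we correct the sign by reorienting the 3--cell.

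It remains to change $a$ to $1$. Put $X=X(w')$, $s_j=t_j-1$ and $J_j=(s_{j+1},\dots,s_r)$. We apply Lemma \ref{range} successively over the rings $A=\La/J_j$, for $j=0,\dots,r$, with $C/J_jC$ in place of $C$ and with the image of $\pi_2(X)$ in place of $M$. Moves over $A$ lift to moves over $\La$, and $A$ has stable rank at most $n$ by \eqref{large}.

Let $q+1<i<k\le r$, and let $\gamma$ be any of the generators $y_1,\dots,y_g,t_1,\dots,t_r$ other than $t_i$ and $t_k$. The three commutators of $\gamma,t_i,t_k$ occur unmodified in $\cS$. With notation as in Section 3, their cells give a cycle
$$z_{\gamma ik}=(\gamma-1)e_{ik}+s_ie_{k\gamma}+s_ke_{\gamma i}.$$

For $j=0$ we have $A=\Z[G]$, and the image of $z_{\gamma ik}$ is $(\gamma-1)e_{ik}$. So $M$ contains $I_Ge_{ik}$, where $I_G$ is the augmentation ideal. Choose $n$ of the cells $e_{ik}$, and let $\phi$ and $\psi$ be the corresponding inclusion and projection. Lemma \ref{range} applies with $s=1$ and $\eta=1-a\in I_G$, and gives $a\equiv1\pmod{J_0}$.

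For $j\ge1$, suppose that $a\equiv1\pmod{J_{j-1}}$. Then $1-a$ is a multiple of $s_j$ in $A$. Choose $n$ of the cells $e_{ik}$ with $i,k\ne j$, which is possible by the definition of $n$. Let $\psi$ be the projection onto them, and put $\phi(e_{ik})=z_{\gamma ik}$ with $\gamma=t_j$. Then $\psi\phi=s_j$ and $\phi$ takes values in $M$. Lemma \ref{range} gives $a\equiv1\pmod{J_j}$.

Since $J_r=0$, we end with $a=1$, and Lemma \ref{realise} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
Wedging $X(w)$ with a sphere amounts to appending the trivial word to $w$. So by Proposition \ref{stable}, every D(2) complex with fundamental group $\Gamma$ is simple homotopy equivalent to one with 2--skeleton $X(w)$, for some $w$. Apply Proposition \ref{flex} to one 3--cell and transport the others. The theorem follows by induction on the number of 3--cells.
\end{proof}

\section{Appendix}

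Homotopy equivalent 2--complexes which are not simple homotopy equivalent were first found by Metzler \cite{Metzler90} and Lustig \cite{Lustig}. Here is such a pair with abelian fundamental group. Put $P=47$ and $Q=178481$. These are coprime, and $PQ=2^{23}-1$.

\begin{prop}
The complex $X'$ of the presentation
$$\langle x,t,y\mid [x,t]=1,\ \ xyx^{-1}=y^2,\ \ x^{23}=y^P\,ty^Qt^{-1}\rangle$$
has fundamental group $C_{23}\times C_\infty$. It is homotopy equivalent to $X_1$. It is not simple homotopy equivalent to $X_1$, under any identification of fundamental groups.
\end{prop}

\begin{proof}
Put $a=y^P$ and $b=ty^Qt^{-1}$. Conjugation by $x$ squares both $a$ and $b$, and fixes $ab=x^{23}$. So $ab=a^2b^2$, whence $ab=1$. Thus $x^{23}=1$, and so $y^{PQ}=1$. The order of $a=b^{-1}$ now divides both $Q$ and $P$. Hence $y^P=y^Q=1$ and $y=1$. So the group is $C_{23}\times C_\infty$. Since $\chi(X')=1$, Theorem B gives $X'\simeq X_1$.

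Let $\zeta$ be a primitive 23rd root of unity, and put $\cO=\Z[\zeta]$ and $R=\cO[t,t^{-1}]$. Change rings along $\La\to R$, $x\mapsto\zeta$, and compute torsions in $K_1(R)/R^\times$. Let $K$ be the Koszul complex of $(\zeta-1,t-1)$, which is a resolution of $\mathbb F_{23}$. The chain complex of $X'$ becomes $K\oplus L$, where $L$ is the complex
$$(\zeta-2,\ P+Qt)\colon R^2\longrightarrow R$$
in degrees two and one. The chain complex of $X_1$ becomes $K\oplus R[2]$, where $R[2]$ is a copy of $R$ in degree two. A different identification of $\pi_1(X_1)$ replaces $(\zeta-1,t-1)$ by some $(\zeta^i-1,\zeta^jt^{\pm1}-1)$ with $23\nmid i$. The two rows differ by a triangular matrix with unit diagonal entries, so the Koszul complexes are isomorphic with zero torsion.

We have $\cO/(\zeta-2)=\Z/P\times\Z/Q$, and over this ring $P+Qt$ divides $t$. So there is a $2\times2$ matrix $A$ over $\cO[t]$ with first row $(\zeta-2,P+Qt)$ and determinant $t$. Its second row defines an equivalence $L\to R[2]$ with torsion $\pm[A]$. If $X'$ were simple homotopy equivalent to $X_1$, then $K\oplus R[2]$ would have a self-equivalence with torsion $\pm[A]$.

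Every self-equivalence of $K\oplus R[2]$ preserves $R[2]$, which is the module of 2--cycles, and acts on it by a unit. It induces a self-equivalence of the quotient $K$. This is homotopic to multiplication by a unit $1+\zeta+\dots+\zeta^{i-1}$, since these units represent all of $\mathbb F_{23}^\times$. The torsion is therefore zero, and it remains to show that $[A]\ne0$.

The Bass--Heller--Swan homomorphism $K_1(R)\to K_0(\cO)$ sends an invertible matrix with entries in $\cO[t]$ to the class of its cokernel over $\cO[t]$; see \cite{BHS} and \cite[Chapter XII]{Bass}. It sends $R^\times$ to multiples of $[\cO]$. The cokernel of $A$ is killed by $t=\det A$, so it equals the cokernel of $A(0)$ on $\cO^2$. The matrix $A(0)$ has rank one and first row $(\zeta-2,47)$. Its image is thus isomorphic to the ideal $\mathfrak p=(\zeta-2,47)$, of norm $47$, and $[A]$ maps to $2[\cO]-[\mathfrak p]$.

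If $\mathfrak p$ were principal, taking the norm of a generator to $\mathbb Q(\sqrt{-23})$ would give an integer solution of $i^2+23j^2=188$. There is none. Hence $[A]\ne0$.
\end{proof}

We leave open whether every D(2) complex with fundamental group $C_n\times C_\infty$ and Euler characteristic one is \emph{simple} homotopy equivalent to some 2--complex.

\end{document}
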